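\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathscr L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\strain}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tphi}{\tilde\varphi}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title{Finite time blow-up for the planar Navier--Stokes equations with bounded variable viscosity}
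\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the unforced incompressible Navier--Stokes equations in the plane with a prescribed scalar viscosity that depends on space and time and lies between two positive constants.
For each $p>2$ we construct such a viscosity, smooth away from one point of space-time, for which the solution blows up in $L^p$ at that point for an open and dense set of initial data of finite energy.
In particular, smooth compactly supported data can produce unbounded solutions, and the integrability exponents of the energy class cannot be improved.
The same viscosity produces blow-up for the Stokes system, and a viscosity with only two values does so for an open set of data.
As applications, we show that $L^p$ bounds and kernel bounds fail for the Stokes evolution, and we obtain a singular heated flow.
\end{abstract}

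\section{Introduction}
In the plane $\bR^2$, we study the initial value problem
\begin{equation}\label{NS}\tag{NS}
\left\{
\begin{array}{ll}
u_t-\dv(2\mu\,\strain(u))+\iota\dv(u\otimes u)+\nabla\pi=0 &\text{in }\bR^2\times(0,\infty),\\
\dv u=0 &\text{in }\bR^2\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{on }\bR^2,
\end{array}\right.
\end{equation}
where $u$ is the velocity, $\pi$ is the pressure, and $\strain(u)=\frac12(\nabla u+\nabla u^T)$.
The choice $\iota=1$ gives the Navier--Stokes equations and $\iota=0$ gives the Stokes system.
The viscosity $\mu=\mu(x,t)$ is a given measurable scalar function such that
\begin{equation}\label{ell}
1\le\mu(x,t)\le M
\end{equation}
for some constant $M$.
Under this condition alone, each divergence free $u_0\in L^2$ launches a unique global weak solution, and
\begin{equation}\label{class}
u\in L^\infty_tL^2_x\cap L^4_{x,t},\qquad \nabla u\in L^2_{x,t}.
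\end{equation}
If $\mu$ is constant, the classical theory of Leray, Ladyzhenskaya, and Lions and Prodi shows that this solution is smooth; see \cite{Temam}.
We ask whether any of this regularity follows from \eqref{ell}.
In particular, are solutions with smooth data bounded, as they are for a scalar equation by the theorem of De Giorgi and Nash?

We prove that the answer is negative, and that the failure is generic.
Given $p>2$, we find a viscosity satisfying \eqref{ell}, smooth except at the point $(x,t)=(0,1)$, with the following property.
For an open dense set of data, the solution belongs to none of the spaces
\[
L^\infty_tL^p_x,\qquad L^{2p}_{x,t},\qquad L^p_tW^{1,p}_x
\]
near that point; see Theorem~\ref{thm1}.
The value $p=2$ corresponds to \eqref{class}.
For an open set of data, the same happens with a viscosity that takes two values; see Theorem~\ref{thm2}.

Let us compare this with earlier work.
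Parabolic systems in the plane with time-independent measurable coefficients have H\"older continuous solutions; see Auscher, McIntosh, and Tchamitchian \cite{AMT} and Kim \cite{Kim}.
For time-dependent coefficients, one has a gain of integrability that depends on the ellipticity \cite{GS,NS}.
Frehse and Meinel \cite{FM} found unbounded solutions of complex equations in dimension $n\ge3$.
The results closest to ours are those of Mooney \cite{Mooney1,Mooney2}, who constructed self-similar singularities of linear systems in the plane and showed that the gain of integrability can be arbitrarily small.
Auscher, Egert, and Kosmala \cite{AEK} have treated dimension one.
These examples are linear, have no pressure, and use matrix or complex coefficients.
In Mooney's method one chooses a solution and then solves for the coefficients.
Here a single real function is at our disposal, and it has to work for generic data.

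For fluids, regularity is known when $\mu$ has more structure.
Dong and Phan \cite{DP} obtain gradient estimates for Stokes systems with coefficients of small mean oscillation in $x$.
Kaplick\'y, M\'alek, and Star\'a \cite{KMS} prove regularity of planar flows with shear-dependent viscosity by applying an estimate of Meyers type to $u_t$.
The case where $\mu$ depends on a transported density was raised by P.-L. Lions \cite[pp.~31--32]{Lions}; see \cite{Desjardins,LZ} and the references there.
Our viscosity is not transported, so we do not decide that question.
Our theorem shows that a positive answer must use more about $\mu$ than its bounds.
Gazzola \cite{Gazzola} obtains planar blow-up with constant viscosity by means of a singular force.
There is no force in \eqref{NS}.

The construction uses short pulses of very large viscosity.
The approximation of rigid bodies by highly viscous regions is familiar from fluid--structure interaction; see e.g. \cite{SST}.
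In our setting, a pulse acts as the orthogonal projection onto the flows that are rigid on a chosen set.
We show that two rigid bodies separated by a narrow gap concentrate energy with only a logarithmic loss.
A second projection, given by a disc turning inside a rigid ring, makes the passage from one scale to the next nearly of rank one.
A standard invariant cone argument then controls the nonlinear problem at all scales.

The paper is arranged as follows.
Section~\ref{sec2} contains the definitions and the basic lemmas.
The main theorems are stated in Section~\ref{sec3}, and two applications are given in Section~\ref{sec4}.
We prove the theorems in Section~\ref{sec5}, leaving some technical lemmas to the Appendix.

\section{Preliminaries}\label{sec2}
\subsection{Notation and definitions}
We write $B(y,r)$ for an open disc, $B_r=B(0,r)$, $x^\perp=(-x_2,x_1)$, and $\nabla^\perp=(-\partial_2,\partial_1)$.
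A vector field is \emph{rigid} on a set if it agrees there a.e. with $a+cx^\perp$ for some $a\in\bR^2$ and $c\in\bR$.
The rigid fields on $\bR^2$ are the fields $\nabla^\perp q$ with $q$ in
\[
\cP=\operatorname{span}\{1,x_1,x_2,\abs{x}^2\}.
\]
We denote by $\norm{\cdot}_q$ the norm of $L^q(\bR^2)$ and by $\ip{\cdot,\cdot}$ the inner product of $L^2(\bR^2)$.
Lebesgue spaces in space-time are denoted by $\sL_q$.
We fix
\[
R=20.
\]
Unless we say otherwise, $C$ is an absolute constant, and $C_s$ may also depend on $s$.

\subsection{Function spaces}
Let $H$ be the space of divergence free fields in $L^2(\bR^2)^2$, let $\mathbb P$ be the orthogonal projection onto $H$, and let $V=H\cap W^{1,2}(\bR^2)^2$.
We have $2\norm{\strain(v)}_2^2=\norm{\nabla v}_2^2$ for $v\in V$.
Besides the $L^2$ norm, we use on $H$ the weaker norm
\[
\norm{v}_*=\inf\{\norm{v'}_2+\norm{v''}_4:\ v=v'+v'',\ v'\in H,\ v''\in H\cap L^4\}.
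\]
For $0<s\le1$ and $t\ge s$, the usual heat estimates, applied to $v'$ and $v''$ separately, give
\begin{equation}\label{heat}
\begin{gathered}
\norm{e^{t\Delta}v}_4+\norm{e^{t\Delta}v}_{C^1}\le Cs^{-1}\norm{v}_*,\qquad
\norm{e^{t\Delta}v}_{C^2}\le C_s\norm{v}_*,\\
\int_0^1\norm{e^{t\Delta}v}_4^4\,dt\le C\norm{v}_*^4.
\end{gathered}
\end{equation}

Each $v\in H$ has a stream function $\psi\in W^{1,2}_{loc}$, unique up to a constant, such that $v=\nabla^\perp\psi$.
Let $A_r\psi(y)$ be the average of $\psi$ over $B(y,r)$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{twopoint}
\abs{A_r\psi(y)-A_r\psi(y')}\le r^{-1}\abs{y-y'}\,\norm{v}_2.
\end{equation}
The velocity of a turning disc is represented by the unit vectors of $H$
\[
\varphi=\sqrt{2/\pi}\;x^\perp 1_{B_1},\qquad \varphi_{r,y}(x)=r^{-1}\varphi((x-y)/r).
\]
Since $v\cdot(x-y)^\perp=\nabla\psi\cdot(x-y)$, we have
\begin{equation}\label{atom}
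\ip{v,\varphi_{r,y}}=\sqrt{2\pi}\;r\,\partial_rA_r\psi(y).
\end{equation}
We also set
\[
\tphi_{r,y}=\varphi_{r,y}-R^{-2}\varphi_{Rr,y},\qquad \tphi=\tphi_{1,0}.
\]
Then $\norm{\tphi_{r,y}}_2^2=1-R^{-4}$, and $\tphi$ is orthogonal to every field that is rigid on $B_R$.
Moreover,
\begin{equation}\label{series}
\varphi_{r,y}=\sum_{j=0}^\infty R^{-2j}\tphi_{R^jr,y}\quad\text{in }H.
\end{equation}

\subsection{Weak solutions}
Assume \eqref{ell}, and let $I=(t',t'')$ be a bounded interval.
Let $F\in L^2(I;H)$ and $G\in\sL_2(\bR^2\times I)^{2\times2}$.
A weak solution of the Stokes system with force $F+\dv G$ is a field $v\in C(\bar I;H)\cap L^2(I;V)$ such that
\[
\frac{d}{dt}\ip{v,\phi}+\int_{\bR^2}2\mu\,\strain(v):\strain(\phi)\,dx=\ip{F,\phi}-\ip{G,\nabla\phi},\qquad\forall\phi\in V,
\]
in the sense of distributions on $I$.
There is exactly one for each $v(t')\in H$.
The energy identity and Ladyzhenskaya's inequality $\norm{v}_4^2\le C\norm{v}_2\norm{\nabla v}_2$ give
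\begin{equation}\label{energy}
\sup_I\norm{v}_2+\norm{\nabla v}_{\sL_2}+\norm{v}_{\sL_4}
\le C\Bigl(\norm{v(t')}_2+\int_I\norm{F}_2\,dt+\norm{G}_{\sL_2}\Bigr).
\end{equation}
The constant does not depend on $M$ or $I$.
When $F=0$ and $G=0$, the map $v(t')\mapsto v(t'')$ is a contraction of $H$.
If in addition $\mu=1$, it is the heat flow.

A weak solution of \eqref{NS} is defined by taking $F=0$ and $G=-\iota\,u\otimes u$.
The classical proof of existence and uniqueness \cite[Chapter~III, \S3]{Temam} uses only that the viscous form is bounded and coercive, so it applies here.
It shows that $\norm{u(t)}_2\le\norm{u_0}_2$, and that $u_0\mapsto u$ is locally Lipschitz from $H$ into $C([0,T];H)\cap\sL_4(\bR^2\times(0,T))$ for every $T$.

\begin{lemma}\label{lem:smooth}
Suppose that $\mu$ is smooth on $\bR^2\times[0,T']$ with bounded derivatives of all orders, and that $u_0\in H\cap C_c^\infty$.
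Then the solution $u$ of \eqref{NS} is smooth on $\bR^2\times[0,T']$.
For $z_0\in H$, let $u^h$ be the solution with datum $u_0+hz_0$.
Then the limit
\[
Lz_0=\lim_{h\to0}h^{-1}\bigl(u^h(T')-u(T')\bigr)
\]
exists in $H$, and the linear operator $L$ has dense range in $H$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:smooth}.
\end{proof}

\subsection{Rigid sets and pulses}
For an open set $K\subset\bR^2$, let
\[
V_K=\{v\in V:\ \strain(v)=0\text{ a.e. in }K\}.
\]
Let $H_K$ be the closure of $V_K$ in $H$, and let $P_K$ be the orthogonal projection onto $H_K$.
Elements of $H_K$ are rigid on each component of $K$.
We define
\[
c(g)=\frac{\ip{g,\tphi}}{\norm{\tphi}_2^2},\qquad \Pi g=P_{B_R}g+c(g)\tphi.
\]
The next lemma identifies $\Pi$ with the projection for a disc that turns freely inside a rigid ring.

\begin{lemma}\label{lem:ring}
Let $K_\sigma=B_R\setminus\{1\le\abs{x}\le1+\sigma\}$.
Then $P_{K_\sigma}\to\Pi$ strongly as $\sigma\downarrow0$.
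Moreover, if $K\subset B_R$ is open and $g\in H\cap C^1$ is supported in $B_{3R}$, then
\begin{equation}\label{ring}
P_K\Pi g=c(g)P_K\varphi+g^\sharp,\qquad g^\sharp\in H,\quad \norm{g^\sharp}_4\le C\norm{g}_{C^1}.
\end{equation}
The constant is independent of $K$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ring}.
\end{proof}

A \emph{pulse of length} $\tau$ is a bounded measurable function $m\ge1$ on $\bR^2\times(0,\tau)$ that equals $1$ for $\abs{x}\ge2R$.
We call it \emph{smooth} if $m-1\in C_c^\infty(B_{2R}\times(0,\tau))$.
We call it \emph{two-valued} if it takes only two values and is independent of $t$ on each half of $(0,\tau)$.
Let $U_m\colon H\to H$ be the solution operator of the unforced Stokes system with viscosity $m$, from time $0$ to time $\tau$.

\begin{lemma}\label{lem:pulse}
Let $K\subset B_R$ be open, let $\cK\subset H$ be relatively compact, and let $\gamma>0$.
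There is a pulse $m$ of length $\tau\le\gamma$ such that
\[
\norm{U_mg-P_K\Pi g}_2\le\gamma,\qquad\forall g\in\cK.
\]
We may require $m$ to be smooth, or we may require it to be two-valued.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:pulse}.
\end{proof}

\section{Main theorems}\label{sec3}
We say that a solution $u$ is \emph{$p$-singular} if, for every $r\in(0,1)$,
\begin{equation}\label{sing}
\limsup_{t\uparrow1}\norm{u(t)}_{L^p(B_r)}=\infty,\qquad u\notin\sL_{2p}(Q_r),\qquad\nabla u\notin\sL_p(Q_r),
\end{equation}
where $Q_r=B_r\times(1-r^2,1)$.
Such a solution is unbounded in every $Q_r$.

\begin{theorem}\label{thm1}
Let $2<p<\infty$.
There exist constants $M,N>1$ and a viscosity $\mu$ satisfying \eqref{ell} with the following properties.
\begin{enumerate}[1)]
\item
The function $\mu$ equals $1$ outside the set $\{(x,t):\abs{x}^2\le N(1-t)\}$.
It is smooth away from $(0,1)$, and for all $i,j\ge0$ there is a constant $C_{ij}$ such that
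\begin{equation}\label{dmu}
\abs{\partial_t^i\nabla^j\mu(x,t)}\le C_{ij}\bigl(\abs{x}+\sqrt{\abs{1-t}}\bigr)^{-2i-j}.
\end{equation}
\item
For $\iota=1$ and for $\iota=0$, there is an open dense set $\cG\subset H$ such that the solution of \eqref{NS} is $p$-singular for every $u_0\in\cG$.
\item
The set $\cG\cap C_c^\infty$ is dense in $H$, and the solutions with data in this set are smooth on $\bR^2\times[0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives a rate that is arbitrarily close to the one dictated by scaling.
Given $\eta>0$, we may choose $\mu$ so that, for $u_0\in\cG$, $r>0$, and $2\le q\le\infty$, there is $c>0$ with
\[
\norm{u(t)}_{L^q(B_r)}\ge c\,(1-t)^{-\frac12+\frac1q+\eta}
\]
along a sequence of times tending to $1$; see \eqref{lower}.
The constant $M$ is obtained by a limiting argument, and we do not estimate it.
\end{remark}

\begin{theorem}\label{thm2}
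Let $2<p<\infty$.
There exist $M>1$ and a viscosity with values in $\{1,M\}$ with the following properties.
It is piecewise constant in time, and its switching times accumulate only at $t=1$.
For $\iota=1$ and for $\iota=0$, the solution of \eqref{NS} is $p$-singular for all $u_0$ in a nonempty open subset of $H$.
This subset contains all sufficiently small nonzero multiples of some field in $H\cap C_c^\infty$.
\end{theorem}

\section{Applications}\label{sec4}
\subsection{The Stokes evolution}
Let $U(t,t')$ be the solution operator of the Stokes system from time $t'$ to time $t$.
For constant viscosity, these operators are uniformly bounded in $L^p$, and $U(t,t')\mathbb P$ has a kernel bounded by
\begin{equation}\label{oseen}
C\bigl(\abs{x-y}+\sqrt{t-t'}\bigr)^{-2}.
\end{equation}

\begin{corollary}
For every $p\in(1,\infty)$ with $p\ne2$, there is a viscosity satisfying \eqref{ell} for which the operators $U(t,t')$, $0\le t'<t\le1$, are not uniformly bounded on $H\cap L^p$ in the $L^p$ norm.
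There is also such a viscosity for which no kernel bound of the form \eqref{oseen} holds.
\end{corollary}
\begin{proof}
For $p>2$, apply Theorem~\ref{thm1} with $\iota=0$ and $u_0\in\cG\cap C_c^\infty$.
The adjoint of $U(t,t')$ is the solution operator from time $1-t$ to time $1-t'$ for the viscosity $\mu(x,1-\cdot)$.
Since $\mathbb P$ is bounded in $L^p$, the case $p<2$ follows by duality.
Finally, \eqref{oseen} would give $\norm{U(t,0)u_0}_\infty\le Ct^{-1/2}\norm{u_0}_2$, contrary to \eqref{sing}.
\end{proof}

\subsection{A heated flow}
Suppose that the viscosity is determined by a temperature $\theta$ through
\begin{equation}\label{temp}
\mu=1+\theta,\qquad\theta_t+u\cdot\nabla\theta-\Delta\theta=S.
\end{equation}

\begin{corollary}
For every $p>2$, the system \eqref{NS}, \eqref{temp} with $\iota=1$ has a solution, smooth for $t<1$, such that $\theta$ is bounded and nonnegative, $u$ is $p$-singular, and the heat source $S$ belongs to $\sL_q(\bR^2\times(0,1))$ for all $1\le q<2$.
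\end{corollary}
\begin{proof}
Take $\mu$ from Theorem~\ref{thm1} and $u_0\in\cG\cap C_c^\infty$.
Put $\theta=\mu-1$ and define $S$ by \eqref{temp}.
The function $\theta$ has bounded support.
By \eqref{dmu}, we have $\theta_t,\Delta\theta\in\sL_q$ and $\nabla\theta\in\sL_{2q}$ for $q<2$.
Since $u\in\sL_4$, the assertion follows from H\"older's inequality.
\end{proof}

\section{Proofs of main theorems}\label{sec5}
\subsection{Proof of Theorem~\ref{thm1}}
Throughout the proof, we fix $\eta$ such that
\begin{equation}\label{eta}
0<\eta\le\tfrac1{24},\qquad 2\eta<1-\tfrac2p.
\end{equation}
We first show that one projection can pass a fairly large part of the motion of a disc to a much smaller disc.

\begin{lemma}\label{lem:gap}
For every $\delta_0\in(0,1)$, there exist $\delta\in(0,\delta_0)$, a point $b\in B_R$, and an open set $K\subset B_R$ such that
\begin{equation}\label{gap}
\abs{\ip{P_K\varphi,\tphi_{\delta,b}}}\ge\delta^\eta.
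\end{equation}
\end{lemma}
\begin{proof}
In this proof, constants may depend on $\eta$ and $\delta_0$.
Suppose that the lemma is false.
The left side of \eqref{gap} never exceeds $1$, so it is at most $(\delta/\delta_0)^\eta$ for all $\delta>0$, $b\in B_R$, and open $K\subset B_R$.
By \eqref{series}, we get $\abs{\ip{P_K\varphi,\varphi_{\delta,b}}}\le C\delta^\eta$.
Now change variables by $x\mapsto(x-z)/r$.
If $z\in B_1$ and $r\ge\rho:=1/10$, this map takes $B_1$ into $B_R$.
Hence, for every open $K\subset B_1$,
\begin{equation}\label{false}
\abs{\ip{P_K\varphi_{r,z},\varphi_{r',y}}}\le C(r'/r)^\eta,\qquad y,z\in B_1,\quad r\ge\rho,\quad r'>0.
\end{equation}

Let $0<d<1/100$.
We apply \eqref{false} to the pair of bodies
\[
K=K^+\cup(-K^+),\qquad K^+=\{x:\ d<\abs{x}<1,\ x_1>\abs{x_2}\}.
\]
Put $y=(3d,0)$, so that $B(y,d)\subset K^+$.
The flux through the gap is measured by
\[
J(v)=A_d\psi(y)-A_d\psi(-y),\qquad v=\nabla^\perp\psi\in H.
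\]
By \eqref{twopoint}, there is $j\in H$ with $J(v)=\ip{v,j}$.
We shall estimate $\norm{P_Kj}_2$ from below and from above.

Choose a smooth function $\zeta$ that equals $1$ on $[d,1]$, is supported in $(d/2,2)$, and satisfies $\abs{\zeta'(r)}\le C/r$.
Choose a smooth function $\vartheta$ with $\vartheta(t)=\pm1$ for $\pm t\ge1/\sqrt2$.
The function $h(x)=\zeta(\abs{x})\vartheta(x_1/\abs{x})$ equals $\pm1$ on $\pm K^+$.
Thus $\nabla^\perp h\in V_K$ and $\ip{\nabla^\perp h,P_Kj}=J(\nabla^\perp h)=2$.
Since $\norm{\nabla h}_2^2\le C\log(1/d)$, we obtain
\begin{equation}\label{below}
\norm{P_Kj}_2^2\ge\frac{1}{C\log(1/d)}.
\end{equation}

For the upper bound, we use rigidity to express $J$ through averages over discs of a fixed size.
Let $z_1,\dots,z_4$ be the points $(0.4,0)$, $(0.5,0)$, $(0.6,0)$, $(0.5,0.1)$.
The discs $B(z_i,\rho)$ lie in $K^+$, and no nonzero element of $\cP$ vanishes at all the $z_i$.
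For $q\in\cP$ we have $A_\rho q=q+\rho^2\Delta q/8$, and $q\mapsto A_\rho q$ is a bijection of $\cP$.
Therefore the functionals $q\mapsto A_\rho q(z_i)$ form a basis of the dual of $\cP$.
It follows that
\[
A_dq(y)=\sum_{i=1}^4c_iA_\rho q(z_i),\qquad\forall q\in\cP,
\]
with $\abs{c_i}\le C$ uniformly in $d$.
The same formula holds with $-y$ and $-z_i$ in place of $y$ and $z_i$.
A stream function of an element of $H_K$ agrees on each of $\pm K^+$ with an element of $\cP$.
So, if $\psi$ is a stream function of $P_Kj$, then
\begin{equation}\label{lever}
\norm{P_Kj}_2^2=J(P_Kj)=\sum_{i=1}^4c_i\bigl(A_\rho\psi(z_i)-A_\rho\psi(-z_i)\bigr).
\end{equation}

Let $z\in B_1$ and $r\ge\rho$, and put $r_1=\sqrt{dr}$.
We estimate $J(P_K\varphi_{r,z})$ by integrating \eqref{atom} from $d$ to $r_1$ at the two points $\pm y$, and by using \eqref{twopoint} at the radius $r_1$.
With \eqref{false}, this gives
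\[
\abs{\ip{P_Kj,\varphi_{r,z}}}=\abs{J(P_K\varphi_{r,z})}
\le\frac{6d}{r_1}+C\int_d^{r_1}\Bigl(\frac{r'}{r}\Bigr)^\eta\frac{dr'}{r'}\le C\Bigl(\frac dr\Bigr)^{\eta/2}.
\]
By \eqref{twopoint}, $A_r\psi(z_i)-A_r\psi(-z_i)\to0$ as $r\to\infty$.
Hence we may integrate \eqref{atom} from $\rho$ to $\infty$ in \eqref{lever} and find
\[
\norm{P_Kj}_2^2\le C\int_\rho^\infty\Bigl(\frac dr\Bigr)^{\eta/2}\frac{dr}{r}\le Cd^{\eta/2}.
\]
For small $d$, this contradicts \eqref{below}.
\end{proof}

We now build one step of the construction.
Let $\delta$, $b$, and $K$ be as in Lemma~\ref{lem:gap}, with $\delta_0$ to be chosen.
The rescaling $Dv(x)=\delta v(b+\delta x)$ is unitary on $H$, and
\begin{equation}\label{D}
\norm{Dv}_4=\delta^{1/2}\norm{v}_4,\qquad D^{-1}\tphi=\tphi_{\delta,b}.
\end{equation}
We set
\[
s=\delta^{8\eta},\qquad f=DP_K\varphi,\qquad\ell(v)=c(e^{s\Delta}v),\qquad\lambda=\ell(f).
\]
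We have $\norm{f}_*\le\norm{f}_2\le1$.
Since $\tphi\in L^2\cap L^{4/3}$, there is an absolute constant $C_0\ge1$ with $\abs{\ell(v)}\le C_0\norm{v}_*$.
In particular, $\abs{\lambda}\le C_0$.

The field $\tphi$ is bounded and has bounded variation.
Thus $\norm{\tphi(\cdot+y)-\tphi}_2^2\le C\abs{y}$, which implies $\norm{e^{s\Delta}\tphi-\tphi}_2\le Cs^{1/4}$.
By \eqref{gap} and \eqref{D}, if $\delta_0$ is small, then
\begin{equation}\label{lambda}
\abs{\lambda}\ge\abs{\ip{DP_K\varphi,e^{s\Delta}\tphi}}\ge\delta^\eta-C\delta^{2\eta}\ge\tfrac12\delta^\eta\ge2\delta^{2\eta}.
\end{equation}
We put
\[
\beta=\frac{\lambda^2}{100\,C_0}.
\]
For a pulse $m$ of length $\tau$, let $T_0=s+\tau$ and define a viscosity on $\bR^2\times[0,T_0)$ by
\[
\hat m(x,t)=\begin{cases}1&\text{if }0\le t\le s,\\ m(x,t-s)&\text{if }s<t<T_0.\end{cases}
\]

\begin{lemma}\label{lem:step}
If $\delta_0$ is small enough, there exist a pulse $m$ and a constant $C_1$ such that every solution $v$ of the unforced Stokes system with viscosity $\hat m$ satisfies
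\begin{align}
\label{step1}
\norm{Dv(T_0)-\ell(v(0))f}_*&\le\tfrac12\beta\norm{v(0)}_*,\\
\label{step2}
\norm{v}_{\sL_4(\bR^2\times(0,T_0))}&\le C_1\norm{v(0)}_*.
\end{align}
The pulse can be taken smooth, and it can be taken two-valued.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(B_{3R})$ with $\chi=1$ on $B_{2R}$.
For a smooth divergence free field $z=\nabla^\perp\psi$, normalized by $\psi(0)=0$, set
\[
\Lambda z=\nabla^\perp(\chi\psi).
\]
The operator $\Lambda$ is linear and bounded in $C^0$, $C^1$, and $C^2$.
The field $\Lambda z$ is divergence free, is supported in $B_{3R}$, and equals $z$ on $B_{2R}$.
By \eqref{heat}, the set
\[
\cK=\{\Lambda e^{s\Delta}v_0:\ v_0\in H,\ \norm{v_0}_*\le1\}
\]
is relatively compact in $H$.
Let $m$ be given by Lemma~\ref{lem:pulse} for $K$, $\cK$, and a number $\gamma\in(0,1)$ to be chosen.

By linearity, we may assume that $\norm{v(0)}_*=1$.
Let $z(t)=e^{t\Delta}v(0)$ and $g=\Lambda z(s)\in\cK$.
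Then $v=z$ on $[0,s]$.
For $t\ge s$, the field
\[
F=(\partial_t-\Delta)\Lambda z=\Lambda\Delta z-\Delta\Lambda z
\]
belongs to $H$ and satisfies $\norm{F}_2\le C_s$.
The field $z-\Lambda z$ vanishes wherever $\hat m\ne1$.
It therefore solves the Stokes system with viscosity $\hat m$ and force $-F$.
Consequently,
\[
v=z-\Lambda z+w\quad\text{on }[s,T_0],
\]
where $w$ solves that system with force $F$ and $w(s)=g$.
This formula, together with \eqref{heat} and \eqref{energy}, proves \eqref{step2}.

By \eqref{energy} and the choice of $m$,
\[
\norm{w(T_0)-P_K\Pi g}_2\le\norm{w(T_0)-U_mg}_2+\gamma\le C_s\gamma.
\]
Since $g=z(s)$ on the support of $\tphi$, we have $c(g)=\ell(v(0))$.
Now \eqref{ring} and \eqref{heat} give
\[
v(T_0)=\ell(v(0))P_K\varphi+v'+v'',\qquad\norm{v'}_2\le C_s\gamma,\quad\norm{v''}_4\le Cs^{-1},
\]
where $v''=(z-\Lambda z)(T_0)+g^\sharp$ and both $v'$ and $v''$ are in $H$.
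We apply $D$ and use \eqref{D} and \eqref{eta} to obtain
\[
\norm{Dv(T_0)-\ell(v(0))f}_*\le C_s\gamma+C\delta^{\frac12-8\eta}\le C_s\gamma+C\delta^{4\eta}.
\]
The constant $C$ is absolute, while $\beta\ge\delta^{2\eta}/(400C_0)$ by \eqref{lambda}.
So $C\delta^{4\eta}\le\beta/4$ if $\delta_0$ is small.
This fixes $\delta$, $b$, $K$, and $s$.
Finally, we choose $\gamma$ so that $C_s\gamma\le\beta/4$.
\end{proof}

From now on, we fix a smooth pulse as in Lemma~\ref{lem:step}.
The convective term is a small perturbation of this step, as the next lemma shows.

\begin{lemma}\label{lem:nonlin}
There is $\kappa>0$ with the following property.
Let $v$ and $v'$ solve \eqref{NS} on $(0,T_0)$ with viscosity $\hat m$, and suppose that their norms in $\sL_4(\bR^2\times(0,T_0))$ are at most $\kappa$.
Then $w=v-v'$ satisfies
\begin{align}
\label{non1}
\norm{Dw(T_0)-\ell(w(0))f}_*&\le\beta\norm{w(0)}_*,\\
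\label{non2}
\norm{w(t)-e^{t\Delta}w(0)}_2&\le\tfrac12\beta\norm{w(0)}_*,\qquad0\le t\le s.
\end{align}
\end{lemma}
\begin{proof}
Write $w=w_1+w_2$, where $w_1$ solves the unforced Stokes system with viscosity $\hat m$ and $w_1(0)=w(0)$.
Then $w_2(0)=0$, and $w_2$ solves the same system with force $-\iota\dv(v\otimes w+w\otimes v')$.
By \eqref{energy} and \eqref{step2},
\[
\sup_t\norm{w_2}_2+\norm{w_2}_{\sL_4}\le C\kappa\norm{w}_{\sL_4}\le C\kappa\bigl(C_1\norm{w(0)}_*+\norm{w_2}_{\sL_4}\bigr).
\]
For small $\kappa$, we conclude that $\sup_t\norm{w_2}_2\le\frac12\beta\norm{w(0)}_*$.
This gives \eqref{non2}, and it gives \eqref{non1} in view of \eqref{step1}.
\end{proof}

Consider the cone
\[
\cC=\{w\in H:\ \abs{\ell(w)}>\tfrac14\abs{\lambda}\,\norm{w}_*\}.
\]
It is open in $H$, it contains $f$, and it is invariant under multiplication by nonzero scalars.

\begin{lemma}\label{lem:cone}
Suppose that $\norm{w'-\ell(w)f}_*\le\beta\norm{w}_*$.
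\begin{enumerate}[i)]
\item If $w\in\cC$, then $w'\in\cC$ and $\abs{\ell(w')}\ge\frac12\abs{\lambda}\,\abs{\ell(w)}$.
\item If $w\notin\cC$, then $\norm{w'}_*\le\frac13\abs{\lambda}\,\norm{w}_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w\in\cC$, then
\begin{equation}\label{incone}
\beta\norm{w}_*\le\frac{\abs{\lambda}}{25\,C_0}\abs{\ell(w)}\le\frac1{25}\abs{\ell(w)}.
\end{equation}
Hence $\abs{\ell(w')}\ge\frac{24}{25}\abs{\lambda}\abs{\ell(w)}$ and $\norm{w'}_*\le\frac{26}{25}\abs{\ell(w)}$, which proves i).
If $w\notin\cC$, then $\norm{w'}_*\le(\frac14\abs{\lambda}+\beta)\norm{w}_*$.
Since $\beta\le\abs{\lambda}/100$, we get ii).
\end{proof}

We are ready to define the viscosity.
Let
\[
x_*=\frac{b}{1-\delta},\qquad T=\frac{T_0}{1-\delta^2},\qquad x_k=(1-\delta^k)x_*,\qquad t_k=(1-\delta^{2k})T.
\]
Set $\mu=1$ for $t\ge T$, and
\begin{equation}\label{mu}
\mu(x,t)=\hat m\Bigl(\frac{x-x_k}{\delta^k},\frac{t-t_k}{\delta^{2k}}\Bigr)\qquad\text{for }t_k\le t<t_{k+1},\quad k\ge0.
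\end{equation}
Then \eqref{ell} holds with $M=\sup m$.
The equations and the $L^2$ norm of the data are invariant under translations and under the scaling $u\mapsto ru(rx,r^2t)$, and these operations do not change the range of the viscosity.
It is therefore enough to prove the theorem with $(x_*,T)$ in place of $(0,1)$.
In the rest of the proof, constants may depend on all the parameters fixed so far and on the solution, but not on $k$.

For $t_k\le t<t_{k+1}$, the difference $T-t$ is comparable to $\delta^{2k}$, and $\mu(\cdot,t)=1$ outside $B(x_*,C\delta^k)$.
Also, $\mu=1$ for $t$ near each $t_k$.
Thus part 1) follows from \eqref{mu}.

For a solution $u$ of \eqref{NS}, we write
\[
u^{(k)}(x,t)=\delta^ku(x_k+\delta^kx,\,t_k+\delta^{2k}t),\qquad0\le t\le T_0.
\]
Each $u^{(k)}$ solves \eqref{NS} with viscosity $\hat m$, and
\[
u^{(k+1)}(0)=Du^{(k)}(T_0),\qquad\norm{u^{(k)}}_{\sL_4(\bR^2\times(0,T_0))}=\norm{u}_{\sL_4(\bR^2\times(t_k,t_{k+1}))}.
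\]
We define $\cG$ to be the set of $u_0\in H$ for which there is an index $k_0$ with
\begin{equation}\label{G}
\norm{u}_{\sL_4(\bR^2\times(t_{k_0},T))}<\kappa\qquad\text{and}\qquad u^{(k_0)}(0)\in\cC.
\end{equation}
By continuous dependence on the data, $\cG$ is open.

We next show that the data in $\cG$ give $p$-singular solutions.
Assume \eqref{G}.
By Lemma~\ref{lem:nonlin} with $v'=0$, Lemma~\ref{lem:cone}, and \eqref{lambda}, there is $c>0$ such that
\[
u^{(k)}(0)\in\cC,\qquad\abs{\ell(u^{(k)}(0))}\ge c\,\delta^{2\eta k},\qquad\forall k\ge k_0.
\]
For $0\le t\le s$, let $\phi_t=e^{(s-t)\Delta}\tphi/\norm{\tphi}_2^2$.
Then $\norm{\phi_t}_2\le2$ and $\ip{e^{t\Delta}v,\phi_t}=\ell(v)$.
By \eqref{non2} and \eqref{incone},
\[
\abs{\ip{u^{(k)}(t),\phi_t}}\ge\tfrac12\abs{\ell(u^{(k)}(0))}\ge\tfrac12c\,\delta^{2\eta k},\qquad0\le t\le s.
\]
The field $\tphi$ has a compactly supported Lipschitz stream function.
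Therefore $\phi_t=\nabla^\perp\Psi_t$ with $\abs{\Psi_t}+\abs{\nabla\Psi_t}\le Ce^{-\abs{x}}$.

Fix $r>0$, and let $B^k$ be the disc of radius $r\delta^{-k}/2$ centered at the origin.
For large $k$, we have $x_k+\delta^kB^k\subset B(x_*,r)$.
Take $\zeta_k\in C_c^\infty(B^k)$ equal to $1$ on $\frac12B^k$, with $0\le\zeta_k\le1$ and $\abs{\nabla\zeta_k}\le1$.
Replacing $\Psi_t$ by $\zeta_k\Psi_t$ changes the last pairing by at most $C\norm{u_0}_2\exp(-r\delta^{-k}/8)$.
Hence, for large $k$,
\[
\abs{\ip{u^{(k)}(t),\nabla^\perp(\zeta_k\Psi_t)}}\ge\tfrac14c\,\delta^{2\eta k},\qquad0\le t\le s.
\]
For a.e. $t$, the left side equals $\abs{\ip{\curl u^{(k)}(t),\zeta_k\Psi_t}}$.
We apply H\"older's inequality to both expressions and return to the original variables.
For $2\le q\le\infty$ and large $k$, we find that
\begin{equation}\label{lower}
\norm{u(t)}_{L^q(B(x_*,r))}\ge c'\delta^{k(2\eta-1+2/q)},\qquad
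\norm{\nabla u(t)}_{L^q(B(x_*,r))}\ge c'\delta^{k(2\eta-2+2/q)}
\end{equation}
for a.e. $t\in I_k=(t_k,t_k+s\delta^{2k})$, with $c'>0$.
Since $\abs{I_k}=s\delta^{2k}$, we also get
\[
\norm{u}_{\sL_{2p}(B(x_*,r)\times I_k)}\ge c''\delta^{k(2\eta-1+2/p)},\qquad
\norm{\nabla u}_{\sL_p(B(x_*,r)\times I_k)}\ge c''\delta^{k(2\eta-2+4/p)}.
\]
By \eqref{eta}, these two bounds and the first bound in \eqref{lower} with $q=p$ tend to infinity with $k$.
This proves \eqref{sing}.

It remains to show that $\cG$ is dense.
Since $H\cap C_c^\infty$ is dense in $H$, it suffices to approximate a field $u_0\in H\cap C_c^\infty$ that is not in $\cG$.
Choose $k_0\ge1$ so large that the first condition in \eqref{G} holds.
Then $u^{(k)}(0)\notin\cC$ for all $k\ge k_0$.
By Lemma~\ref{lem:nonlin} and Lemma~\ref{lem:cone} ii),
\begin{equation}\label{decay}
\norm{u^{(k)}(0)}_*\le C(\abs{\lambda}/3)^k.
\end{equation}
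We apply Lemma~\ref{lem:smooth} with $T'=t_{k_0}$.
Since $D^{k_0}$ is unitary and $\cC$ is open and nonempty, there is $z_0\in H$ with $D^{k_0}Lz_0\in\cC$.
Let $v$ be the solution with datum $u_0+hz_0$.
For all small $h\ne0$, it satisfies the first condition in \eqref{G}, and
\[
v^{(k_0)}(0)-u^{(k_0)}(0)=D^{k_0}\bigl(v(t_{k_0})-u(t_{k_0})\bigr)\in\cC.
\]
Lemma~\ref{lem:nonlin} and Lemma~\ref{lem:cone} i), applied to the difference, give a constant $c_h>0$ such that
\[
\abs{\ell(v^{(k)}(0)-u^{(k)}(0))}\ge c_h(\abs{\lambda}/2)^k,\qquad\forall k\ge k_0.
\]
If $u_0+hz_0$ were not in $\cG$, then $v$ would also satisfy a bound of the form \eqref{decay}, and we would have a contradiction.
Thus $u_0+hz_0\in\cG$ for all small $h\ne0$, and part 2) is proved.
Part 3) follows from part 2) and Lemma~\ref{lem:smooth}.
\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm2}}
We choose a two-valued pulse in Lemma~\ref{lem:step} and define $\mu$ and $\cG$ by \eqref{mu} and \eqref{G}.
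The smoothness of the pulse was used above only for parts 1) and 3) and for the density of $\cG$.
Hence $\cG$ is again open, and its elements give $p$-singular solutions.
Since $\cC$ is open and nonempty, it contains a field $g\in C_c^\infty$.
For small $h\ne0$, the solution with datum $hg$ satisfies $\norm{u}_{\sL_4}\le C\abs{h}\norm{g}_2<\kappa$ by the energy inequality.
Thus \eqref{G} holds with $k_0=0$.
A translation and a rescaling complete the proof.
\hfill\qedsymbol

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Here constants may depend on $\mu$, $T'$, and $u_0$.
The a priori estimates below are justified in the usual way by truncation in frequency.
Differentiating the equation once in $x$, we get
\[
\frac{d}{dt}\norm{\nabla u}_2^2+\norm{\nabla^2u}_2^2\le C\norm{\nabla u}_2^2+C\norm{\nabla u}_3^3.
\]
We have $\norm{\nabla u}_3^3\le C\norm{\nabla u}_2^2\norm{\nabla^2u}_2$, and $\norm{\nabla u}_2^2$ is integrable in time.
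Gronwall's inequality then gives $u\in L^2(0,T';W^{2,2})\subset L^2(0,T';L^\infty)$.
For $k\ge2$, the product estimate $\norm{u\otimes u}_{W^{k,2}}\le C_k\norm{u}_\infty\norm{u}_{W^{k,2}}$ yields
\[
\frac{d}{dt}\norm{u}_{W^{k,2}}^2+\norm{\nabla u}_{W^{k,2}}^2\le C_k(1+\norm{u}_\infty^2)\norm{u}_{W^{k,2}}^2.
\]
So all Sobolev norms of $u$ are bounded, and the equation gives the same for its time derivatives.

Let $\cA(t)v=-\mathbb P\dv(2\mu(\cdot,t)\strain(v))$, and let $z$ solve
\[
z_t+\cA z+\iota\,\mathbb P\dv(u\otimes z+z\otimes u)=0,\qquad z(0)=z_0.
\]
The quotient $z^h=(u^h-u)/h$ is bounded in $\sL_4$.
It solves the same problem with the force $-\iota h\dv(z^h\otimes z^h)$.
By the energy estimate, $z^h(T')\to z(T')$ in $H$, so $Lz_0=z(T')$.

The range of $L$ is dense if $L^*$ is injective.
We have $L^*y_0=y(T')$, where, after reversing time in $\mu$ and $u$,
\[
y_t+\cA y=g:=2\iota\,\mathbb P(\strain(y)u),\qquad y(0)=y_0.
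\]
We use the Dirichlet quotient argument for backward uniqueness; cf. \cite{BT}.
Estimates like those above show that $y$ is smooth for $t>0$, with values in every $W^{k,2}$.
Suppose that $y_0\ne0$.
On an interval where $y\ne0$, put $E=\ip{\cA y,y}/\norm{y}_2^2$.
Then $\norm{g}_2^2\le CE\norm{y}_2^2$ and $\abs{\ip{\cA_ty,y}}\le CE\norm{y}_2^2$.
A direct computation gives
\[
\norm{y}_2^2\,E'=-2\norm{\cA y-Ey}_2^2+2\ip{\cA y-Ey,g}+\ip{\cA_ty,y}\le CE\norm{y}_2^2.
\]
Starting from a small positive time, we see that $E$ stays bounded as long as $y\ne0$.
Since $(\log\norm{y}_2^2)'\ge-2E-C\sqrt E$, the solution $y$ cannot vanish at any time up to $T'$.
\hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lem:ring}}\label{app:ring}
We first note that $H_{B_R}$ consists of all $v\in H$ that are rigid on $B_R$.
Indeed, such a field is the limit of its dilates $v(\cdot/(1+h))$, and a sufficiently fine radial mollification of a dilate lies in $V_{B_R}$.
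Hence $\tphi$ is orthogonal to $H_{B_R}$, and $\Pi$ is the orthogonal projection onto
\[
Z=H_{B_R}+\bR\tphi=H_{B_R}+\bR\varphi.
\]

The spaces $H_{K_\sigma}$ decrease as $\sigma\downarrow0$.
So $P_{K_\sigma}$ converges strongly to the projection onto their intersection, and we must show that this intersection is $Z$.
Each $H_{K_\sigma}$ contains $H_{B_R}$.
It also contains $\varphi$, which is a limit of smooth fields $\sqrt{2/\pi}\,\zeta(\abs{x})x^\perp$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[1+\sigma,\infty)$.
Conversely, an element $v$ of the intersection is rigid on $B_1$ and on $B_R\setminus\bar B_1$.
Its stream function is given on these sets by two elements of $\cP$, which agree on the unit circle.
Their difference is a multiple of $1-\abs{x}^2$.
Thus $v$ minus a multiple of $\varphi$ is rigid on $B_R$, and $v\in Z$.

To prove \eqref{ring}, we write
\[
\Pi g=c(g)\varphi+g^\sharp,\qquad g^\sharp=P_{B_R}g-c(g)R^{-2}\varphi_{R,0}.
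\]
Since $g^\sharp\in H_{B_R}\subset H_K$, we have $P_Kg^\sharp=g^\sharp$.
It remains to estimate $P_{B_R}g$ in $L^4$.
Let $\psi$ and $\psi+h$ be stream functions of $g$ and $P_{B_R}g$.
On $B_R$ we have $\psi+h=q\in\cP$, and
\[
\norm{\nabla q}_{C^1(B_R)}\le C\norm{\nabla q}_{L^2(B_R)}\le C\norm{g}_2\le C\norm{g}_{C^1}.
\]
The field $\nabla^\perp h$ is orthogonal to $\nabla^\perp C_c^\infty(\{\abs{x}>R\})$.
Therefore $h$ is harmonic for $\abs{x}>R$.
It has finite Dirichlet integral and trace $q-\psi$, so in polar coordinates
\[
h=\sum_{n\in\mathbb Z}a_n(R/r)^{\abs n}e^{in\theta},\qquad
\sum_n\abs{n}\abs{a_n}\le C\Bigl(\sum_nn^4\abs{a_n}^2\Bigr)^{1/2}\le C\norm{g}_{C^1}.
\]
It follows that $\abs{\nabla h}\le C\abs{x}^{-2}\norm{g}_{C^1}$ for $\abs{x}>R$.
Hence $\norm{P_{B_R}g}_4\le C\norm{g}_{C^1}$.
\hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lem:pulse}}\label{app:pulse}
We use the monotone convergence theorem for forms in the following version \cite[\S\S3--4]{Simon}.
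Suppose that closed nonnegative forms $a_M$, with associated operators $\cA_M$, increase as $M\to\infty$.
Then their limit is a closed form on $\{v:\sup_Ma_M(v)<\infty\}$.
Let $P$ be the projection onto the closure of this space, and let $\cA_\infty$ be the operator of the limit form in that closure.
Then $e^{-t\cA_M}\to e^{-t\cA_\infty}P$ strongly for each $t>0$.

For an open set $O\subset B_R$, let $\cA_M^O$ be the operator in $H$ of the form
\[
\int_{\bR^2}2\bigl(1+(M-1)1_O\bigr)\abs{\strain(v)}^2\,dx,\qquad v\in V.
\]
The limit form has domain $V_O$.
Hence, in the strong operator topology,
\[
\lim_{t\downarrow0}\lim_{M\to\infty}e^{-t\cA^O_M}=P_O.
\]
Let $m$ equal $1+(M-1)1_{K_\sigma}$ on the first half of $(0,\tau)$, and $1+(M-1)1_K$ on the second half.
Then
\[
U_m=e^{-\frac\tau2\cA_M^K}\,e^{-\frac\tau2\cA_M^{K_\sigma}}.
\]
All these operators are contractions, so we can take strong limits of products.
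By Lemma~\ref{lem:ring},
\[
\lim_{\sigma\downarrow0}\lim_{\tau\downarrow0}\lim_{M\to\infty}U_m=P_K\Pi.
\]
Strong convergence of contractions is uniform on $\cK$.
We thus obtain a two-valued pulse of length at most $\gamma$ with error at most $\gamma/2$ on $\cK$.

Finally, choose smooth pulses $m_j$ of the same length, with $1\le m_j\le M$, that converge a.e. to this $m$.
Let $v_j$ and $v$ be the solutions for $m_j$ and $m$ with the same datum.
Then $v_j-v$ solves the Stokes system with viscosity $m_j$ and force $\dv(2(m_j-m)\strain(v))$.
By dominated convergence, $(m_j-m)\strain(v)\to0$ in $\sL_2$.
Now \eqref{energy} shows that $U_{m_j}\to U_m$ strongly, and hence uniformly on $\cK$.
For large $j$, the pulse $m_j$ has the required properties.
\hfill\qedsymbol

\end{document}
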